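\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{condition}[proposition]{Condition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\Div}{div}

\begin{document}
\title{A short proof of the limiting variance formula for irreversible Langevin samplers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An irreversible drift that preserves the Gibbs measure lowers the asymptotic variance of a Langevin sampler. For drifts tangent to the level sets of the potential, Rey-Bellet and Spiliopoulos showed that, as the drift grows, the variance tends to that of a diffusion on the graph of level sets. Their proof rests on the averaging principle of Freidlin, Wentzell and Weber. We give a short direct proof, in every dimension $d\ge2$ and with or without regularizing noise. The solution of the Poisson equation has a weak limit, which satisfies an ordinary differential equation on each edge of the graph. For a continuous right-hand side, this equation forces the limit to be Lipschitz, and the limit then belongs to the domain of the generator on the graph. No convergence theorem for processes or for Dirichlet forms is used, and the formula is obtained for all square integrable observables.
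\end{abstract}

\maketitle

\section{Introduction}

Suppose that we wish to compute the mean $\bar f=\int_E f\,d\pi$ of an observable $f$ under a Gibbs measure
\[
\pi(dx)=Z^{-1}e^{-U(x)/\beta}dx
\]
whose normalization $Z$ is unknown. A standard estimator is the time average $t^{-1}\int_0^t f(X_s)ds$ along a diffusion that preserves $\pi$. If $\Div(Ce^{-U/\beta})=0$, any of the Langevin processes
\begin{equation}\label{Eq:SDE}
dX^\epsilon_t=\Big[-\nabla U(X^\epsilon_t)+\frac1\epsilon C(X^\epsilon_t)\Big]dt+\sqrt{2\beta}\,dW_t
\end{equation}
can be used. The irreversible drift $C$ improves both the spectral gap \cite{HMS} and the asymptotic variance $\sigma^2_f(\epsilon)$ of the estimator \cite{HNW,RS1}.

The main result of Rey-Bellet and Spiliopoulos \cite{RS2} concerns drifts tangent to the level sets of $U$. It states that, as $\epsilon\downarrow0$, $\sigma^2_f(\epsilon)$ converges to the asymptotic variance of a diffusion $Y$ on the graph $\Gamma$ of connected components of level sets. The process $Y$ is specified by differential operators on the edges and gluing conditions at the vertices. The proof uses the convergence in law of the projected process to $Y$ \cite{FWeber,FW94}, a corrector on each edge, the exit time estimates of \cite{FWeber} at the vertices, and mixing that is uniform in $\epsilon$.

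Two analytic approaches are close to this result. The spectral method of \cite{BGW}, developed for samplers in \cite{DLP,HNW} and for resolvents in \cite[Theorem 1]{FS}, expresses the limit through a projection onto the first integrals of $C$. It does not identify the limit with the variance of $Y$, and \cite[Remark 2.4]{RS2} asks how the two descriptions are related. Barret and von Renesse \cite{BvR}, and then Barret and Raimond \cite{BR}, prove averaging principles for fast flows by Mosco convergence of Dirichlet forms, and recover the gluing conditions for planar Hamiltonian flows. The difficult point there is the regularity of the limiting form, which is established in \cite{BR} through a study of weighted Sobolev spaces on the graph. A PDE treatment of the planar case is given in \cite{IS}.

Our goal is a proof of the theorem of \cite{RS2} that needs none of these theories. We first take a weak limit in the Poisson equation. This is the familiar energy argument for large drifts, as in \cite{BHN}. We then read off the equations on the edges and the balance of fluxes at the vertices from the coarea formula, as in \cite{BvR}. What we add is the way to finish. We never describe the domain of the limiting form, and look only at solutions whose right-hand side is continuous on $\Gamma$. The equation on the edges shows that such a solution has a bounded derivative. It is therefore Lipschitz on $E$, and continuity at the vertices follows from connectedness alone. So it solves the Poisson equation of $Y$, and the invariant measure of $Y$, its decay of correlations and the variance formula all follow from this fact. Convergence of the paths of $X^\epsilon$ is neither used nor proved.

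Section \ref{S:Main} states the theorem. Section \ref{S:Graph} gives the hypotheses and describes the graph and its diffusion. The proof is in Section \ref{S:Proof}, and Section \ref{S:Consequences} records two by-products.

\section{Statement of the problem and main result}\label{S:Main}

Let $E$ be a smooth, compact, connected Riemannian manifold without boundary, of dimension $d\geq2$. As in \cite{RS2}, we allow a fast regularizing noise $\sqrt{\kappa/\epsilon}\,\sigma\,dW^o$, $\kappa\ge0$, along the level sets of $U$. With $A=\frac\kappa2\sigma\sigma^T$, the process $X^\epsilon$ is then the diffusion with generator
\[
\cL_\epsilon=\cL_0+\frac1\epsilon\hat{\cL},\qquad
\cL_0u=\beta\Delta u-\nabla U\cdot\nabla u,\qquad
\hat{\cL}u=C\cdot\nabla u+\Div(A\nabla u).
\]
The case $\kappa=0$ is \eqref{Eq:SDE}. Throughout,
\begin{equation}\label{Eq:Structure}
\Div C=0,\qquad C\cdot\nabla U=0,\qquad A\nabla U=0.
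\end{equation}

We write $\langle\cdot,\cdot\rangle_\pi$ and $\|\cdot\|_\pi$ for the inner product and norm of $L^2(\pi)$, and $L^2_0(\pi)$ for the subspace of functions of mean zero. Integration by parts and \eqref{Eq:Structure} give $-\langle\cL_\epsilon u,v\rangle_\pi=\cE(u,v)+\epsilon^{-1}\cB(u,v)$, where the bounded forms $\cE$ and $\cB$ on $H^1(E)$ are
\begin{align}
\cE(u,v)&=\beta\int_E\nabla u\cdot\nabla v\,d\pi,\nonumber\\
\cB(u,v)&=\int_E(A\nabla u\cdot\nabla v-v\,C\cdot\nabla u)\,d\pi
=\int_E(\nabla u\cdot A\nabla v+u\,C\cdot\nabla v)\,d\pi.\label{Eq:B}
\end{align}
In particular $\cB(u,u)=\int A\nabla u\cdot\nabla u\,d\pi\geq0$. The Poincar\'e inequality on $E$ provides $\rho>0$ such that
\begin{equation}\label{Eq:Poincare}
\cE(u,u)\geq\rho\|u\|^2_\pi,\qquad u\in H^1(E)\cap L^2_0(\pi).
\end{equation}
Hence the semigroup $P^\epsilon_t$ of the uniformly elliptic diffusion $X^\epsilon$ has norm at most $e^{-\rho t}$ on $L^2_0(\pi)$. For $f\in L^2_0(\pi)$, the function $\Phi^\epsilon=\int_0^\infty P^\epsilon_tf\,dt$ is thus the mean zero solution in $H^1(E)$ of the Poisson equation
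\begin{equation}\label{Eq:Poisson}
\cE(\Phi^\epsilon,v)+\frac1\epsilon\cB(\Phi^\epsilon,v)=\langle f,v\rangle_\pi,\qquad v\in H^1(E),
\end{equation}
and the asymptotic variance has the usual expression
\begin{equation}\label{Eq:Variance}
\sigma^2_f(\epsilon)=2\int_0^\infty\mathbb{E}_\pi\big[f(X^\epsilon_0)f(X^\epsilon_t)\big]dt=2\langle f,\Phi^\epsilon\rangle_\pi.
\end{equation}

Let $Q:E\to\Gamma$ be the quotient map that collapses each connected component of each level set of $U$ to a point, and let $\mu=\pi\circ Q^{-1}$. Let $\widehat f$ be the average of $f$ over these components, defined in \eqref{Eq:Average} below.

\begin{theorem}\label{T:Main}
Assume Conditions \ref{C:Regular} and \ref{C:Ergodic}, and let $Y$ be the diffusion on $\Gamma$ of Definition \ref{D:Y}. Then $\mu$ is the unique invariant probability measure of $Y$, and for every $f\in L^2_0(\pi)$,
\begin{equation}\label{Eq:Main}
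\lim_{\epsilon\downarrow0}\sigma^2_f(\epsilon)=2\int_0^\infty\mathbb{E}_\mu\big[\widehat f(Y_0)\widehat f(Y_t)\big]dt.
\end{equation}
The integrand is at most $e^{-\rho t}\|f\|_\pi^2$ in absolute value.
\end{theorem}

By the last assertion, the right side of \eqref{Eq:Main} equals $\lim_{t\to\infty}t\operatorname{Var}_\mu\big(t^{-1}\int_0^t\widehat f(Y_s)ds\big)$. Theorem 2.3 of \cite{RS2} is the case $f\in\cC^{2+\alpha}(E)$, under hypotheses that imply ours; see Remark \ref{R:Hypotheses}.

\section{The averaged problem on the graph}\label{S:Graph}

\begin{condition}\label{C:Regular}\leavevmode
\begin{enumerate}
\item $U\in\cC^{2+\alpha}(E)$ and $C\in\cC^{1+\alpha}(E)$ for some $\alpha>0$, $A$ is smooth, and \eqref{Eq:Structure} holds.
\item The critical points of $U$ are non-degenerate, and no two of them lie in the same connected component of a level set.
\end{enumerate}
\end{condition}

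We recall the usual description of $\Gamma$; see \cite{FWeber,FW94}. It is a finite graph, possibly with cycles. Its vertices $O_j$ are the components that contain a critical point $x_j$. If $x_j$ is a local extremum, then $Q^{-1}(O_j)=\{x_j\}$, a single edge ends at $O_j$, and $O_j$ is called \emph{exterior}. If $x_j$ is a saddle, $O_j$ is called \emph{interior}. We write $I_k\sim O_j$ when the edge $I_k$ ends at $O_j$.

Each open edge $I_i$ is parametrized by the value $z$ of $U$, and its point $(z,i)$ is a compact connected hypersurface $d_i(z)$. The flow of $\nabla U/|\nabla U|^2$ identifies the open set $E_i=Q^{-1}(I_i)$ with $I_i\times d_i(z)$ by a $\cC^1$ diffeomorphism. Level sets of $U$ are null, so $\bigcup_iE_i$ is dense and has full measure. For a function $g$ on $\Gamma$ we write $g_i(z)=g(z,i)$.

Let $\ell$ be surface measure. By the coarea formula, $\mu$ has on $I_i$ the positive continuous density
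\[
p_i(z)=Z^{-1}e^{-z/\beta}T_i(z),\qquad T_i(z)=\int_{d_i(z)}\frac{d\ell}{|\nabla U|},
\]
and the conditional expectation of $f$ given $Q$, under $\pi$, is $\widehat f\circ Q$, where
\begin{equation}\label{Eq:Average}
\widehat f(z,i)=\int_{d_i(z)}f\,d\mu_{z,i},\qquad d\mu_{z,i}=\frac{d\ell}{T_i(z)|\nabla U|}.
\end{equation}
The flow of $C$ preserves volume and $U$, so it preserves each $\mu_{z,i}$.

\begin{condition}\label{C:Ergodic}
At least one of the following holds.
\begin{enumerate}
\item $A(x)\xi\cdot\xi>0$ whenever $\nabla U(x)\neq0$, $\xi\neq0$ and $\xi\cdot\nabla U(x)=0$.
\item For $\mu$-almost every $(z,i)$, the flow of $C$ is ergodic with respect to $\mu_{z,i}$.
\end{enumerate}
\end{condition}

\begin{definition}\label{D:Y}
On the edge $I_i$ set
\[
\cL^Yg=\widehat{\cL_0U}\,g_i'+\beta\,\widehat{|\nabla U|^2}\,g_i''.
\]
Let $\cD$ consist of those $g\in\cC(\Gamma)$ for which each $g_i$ is $\cC^2$, the function $\cL^Yg$ extends continuously to $\Gamma$, and at each interior vertex $O_j$ the derivatives have limits satisfying the gluing condition
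\begin{equation}\label{Eq:Gluing}
\sum_{k:I_k\sim O_j}\pm\, b_{jk}\,g_k'(O_j)=0,\qquad
b_{jk}=2\beta\int_{\gamma_{jk}}|\nabla U|\,d\ell,\qquad
\gamma_{jk}=\overline{E_k}\cap Q^{-1}(O_j).
\end{equation}
The sign is $+$ if $O_j$ is the upper end of $I_k$ and $-$ otherwise. The process $Y$ is the Feller process on $\Gamma$ with generator $(\cL^Y,\cD)$, and $P_t$ denotes its semigroup on $\cC(\Gamma)$.
\end{definition}

The existence of $Y$ (see \cite{FW93,FW94}) is presupposed by the statement of the theorem. We assume nothing else about this process.

\begin{remark}\label{R:Hypotheses}
Conditions 3.1--3.3 of \cite{RS2} contain our Condition \ref{C:Regular}, and they imply Condition \ref{C:Ergodic}. Indeed, for $\kappa>0$ they include alternative (1). For $\kappa=0$ and $d>2$ they require unique ergodicity on each $d_i(z)$, which gives (2). For $\kappa=0$ and $d=2$ they require $C\ne0$ at regular points of $U$, so that each $d_i(z)$ is a single periodic orbit and (2) holds again. We do not need their bounds on $C$ and $\sigma$ near critical points, or their upper bound on $\kappa$.

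The surface integrals in \cite{RS2} carry as an extra factor an invariant density $m$ of the fast motion. Volume is invariant by \eqref{Eq:Structure}, and we have taken $m=1$. Any other choice is constant on the components of level sets, so it cancels from \eqref{Eq:Average} and \eqref{Eq:Gluing}.
\end{remark}

To put $\cL^Y$ in divergence form, define
\[
w_i(z)=\beta\,p_i(z)\,\widehat{|\nabla U|^2}(z,i)=\beta Z^{-1}e^{-z/\beta}\int_{d_i(z)}|\nabla U|\,d\ell>0.
\]
The following properties of $w_i$ are classical. We include the proof for completeness.

\begin{lemma}\label{L:Weights}\leavevmode
\begin{enumerate}
\item $w_i\in\cC^1(I_i)$, and $\cL^Yg=(w_ig_i')'/p_i$ on $I_i$.
\item If $I_k\sim O_j$ and $O_j$ is exterior, then $w_k(z)\geq c\,\big|\int_{U(x_j)}^zp_k(s)ds\big|$ near $O_j$, for some $c>0$.
\item If $I_k\sim O_j$ and $O_j$ is interior, then $w_k$ tends at $O_j$ to $(2Z)^{-1}e^{-U(x_j)/\beta}b_{jk}$, and $b_{jk}>0$.
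\end{enumerate}
\end{lemma}

\begin{proof}
The number $w_i(z)$ is the flux through $d_i(z)$ of the field $F=\beta Z^{-1}e^{-U/\beta}\nabla U$, and $\Div F\,dx=\cL_0U\,d\pi$. The divergence theorem between two levels gives $w_i'=p_i\,\widehat{\cL_0U}$, which proves (1).

In (2), $d_k(z)$ bounds a small neighborhood $N$ of the extremum $x_j$, where $\cL_0U(x_j)=\beta\Delta U(x_j)\neq0$. Therefore $w_k(z)=|\int_N\cL_0U\,d\pi|\geq c\,\pi(N)$, as claimed.

For (3), use $U$ as a coordinate near any point of $\gamma_{jk}\setminus\{x_j\}$. Locally $E_k$ is then a half box with face $\gamma_{jk}$, so away from $x_j$ the flux through $d_k(z)$ converges to the flux through $\gamma_{jk}$. Let $\chi$ be a cutoff equal to $1$ near $x_j$, supported in a ball of radius $r$, with $|\nabla\chi|=O(1/r)$. Since $F(x_j)=0$, the function $\Div(\chi F)$ is bounded uniformly in $r$. By the divergence theorem in $E_k$, the flux of $\chi F$ through $d_k(z)$ is $O(r^d)$, uniformly in $z$. Letting $r\to0$ gives the stated limit. If $b_{jk}=0$, then $\gamma_{jk}=\{x_j\}$. A small punctured ball about $x_j$ is connected, and it would meet $E_k$ but not $\partial E_k$, so it would lie in $E_k$. Then $x_j$ would be an extremum, which it is not.
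\end{proof}

\section{Limiting behavior of the Poisson equation and of the variance}\label{S:Proof}

We begin with the limit on $E$. Consider the space of first integrals of the fast motion,
\[
V=\{v\in H^1(E):\ C\cdot\nabla v=0\ \text{ and }\ A\nabla v=0\ \text{ a.e.}\}.
\]

\begin{lemma}\label{L:Limit}
Let $f\in L^2_0(\pi)$. As $\epsilon\downarrow0$, $\Phi^\epsilon$ converges weakly in $H^1(E)$ to the unique $\Phi\in V$ of mean zero such that
\begin{equation}\label{Eq:LimitProblem}
\cE(\Phi,v)=\langle f,v\rangle_\pi,\qquad v\in V.
\end{equation}
\end{lemma}

\begin{proof}
Taking $v=\Phi^\epsilon$ in \eqref{Eq:Poisson} and using \eqref{Eq:Poincare}, we see that $\Phi^\epsilon$ is bounded in $H^1(E)$. Let $\Phi$ be a weak limit along a sequence $\epsilon\downarrow0$. Multiplying \eqref{Eq:Poisson} by $\epsilon$ gives $\cB(\Phi,v)=0$ for all $v\in H^1(E)$. The choice $v=\Phi$ shows that $A\nabla\Phi=0$, and then $C\cdot\nabla\Phi=0$ because $v$ is arbitrary. Thus $\Phi\in V$. For $v\in V$ we have $\cB(\Phi^\epsilon,v)=0$ by \eqref{Eq:B}, so \eqref{Eq:Poisson} becomes \eqref{Eq:LimitProblem} in the limit. By \eqref{Eq:Poincare} there is only one solution of mean zero in $V$, so the whole family converges.
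\end{proof}

\begin{lemma}\label{L:FirstIntegrals}
Every $v\in V$ is a.e.\ equal to $g\circ Q$ for some $g\in L^2(\mu)$. Moreover $g_i\in H^1_{\rm loc}(I_i)$, and $\nabla v=g_i'(U)\nabla U$ a.e.\ on $E_i$.
\end{lemma}

\begin{proof}
Use the product structure of $E_i$. By Fubini's theorem, for almost every $z$ the restriction of $v$ to $d_i(z)$ is in $H^1$, and its gradient is annihilated by $A$ and orthogonal to $C$. Under Condition \ref{C:Ergodic}(1) this gradient vanishes. Under Condition \ref{C:Ergodic}(2) the restriction is invariant under an ergodic flow. In both cases the restriction is constant. So on $E_i$ the locally $H^1$ function $v$ depends only on the coordinate $z=U$, which is the assertion.
\end{proof}

By these lemmas, the limit $\Phi$ associated with $f=h\circ Q$, where $h\in L^2_0(\mu)$, has the form $(Gh)\circ Q$. This defines a linear operator $G$ on $L^2_0(\mu)$. Taking $v=\Phi$ in \eqref{Eq:LimitProblem} gives
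\begin{equation}\label{Eq:Coercive}
\langle h,Gh\rangle_\mu=\cE(\Phi,\Phi)\geq\rho\|Gh\|_\mu^2,
\end{equation}
so $G$ is bounded. For general $f$, Lemma \ref{L:FirstIntegrals} shows that \eqref{Eq:LimitProblem} is unchanged when $f$ is replaced by its conditional expectation $\widehat f\circ Q$. Hence $\Phi=(G\widehat f)\circ Q$, and \eqref{Eq:Variance} yields
\begin{equation}\label{Eq:LimitVariance}
\lim_{\epsilon\downarrow0}\sigma^2_f(\epsilon)=2\langle f,\Phi\rangle_\pi=2\langle\widehat f,G\widehat f\rangle_\mu.
\end{equation}

It remains to show that $G=\int_0^\infty P_t\,dt$. Let $\phi$ be a function on $\Gamma$ that is smooth on each edge and constant near each vertex. Then $\phi\circ Q$ is $\cC^1$ with gradient parallel to $\nabla U$, so it belongs to $V$. For $g=Gh$, equation \eqref{Eq:LimitProblem} and the coarea formula give
\begin{equation}\label{Eq:WeakGraph}
\sum_i\int_{I_i}w_i\,g_i'\,\phi_i'\,dz=\sum_i\int_{I_i}h_i\,\phi_i\,p_i\,dz.
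\end{equation}
These test functions suffice for the main step.

\begin{proposition}\label{P:Domain}
If $h\in\cC(\Gamma)$ has mean zero, then $g=Gh$ belongs to $\cD$ and $-\cL^Yg=h$.
\end{proposition}

\begin{proof}
\emph{Step 1: the equations.} With $\phi$ supported inside $I_i$, \eqref{Eq:WeakGraph} says that
\begin{equation}\label{Eq:ODE}
(w_ig_i')'=-h_ip_i.
\end{equation}
So $g_i\in\cC^2(I_i)$ and $-\cL^Yg=h$ on the edges, by Lemma \ref{L:Weights}(1). Since $h_ip_i$ is integrable, $w_ig_i'$ has finite limits at both ends of $I_i$. Next let $\phi$ be $1$ near a vertex $O_j$, of either kind, and $0$ near the other vertices. Integrating by parts in \eqref{Eq:WeakGraph}, we get
\begin{equation}\label{Eq:Kirchhoff}
\sum_{k:I_k\sim O_j}\pm\,(w_kg_k')(O_j)=0.
\end{equation}

\emph{Step 2: the derivatives are bounded.} At an interior vertex, Lemma \ref{L:Weights}(3) shows that each $g_k'$ has a finite limit and that \eqref{Eq:Kirchhoff} is the gluing condition \eqref{Eq:Gluing}. At an exterior vertex the sum \eqref{Eq:Kirchhoff} has a single term, which must vanish. Near such a vertex, \eqref{Eq:ODE} and Lemma \ref{L:Weights}(2) then give
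\[
|w_k(z)g_k'(z)|=\Big|\int_{U(x_j)}^zh_k(s)p_k(s)\,ds\Big|\leq c^{-1}\|h\|_\infty\,w_k(z).
\]
Thus every $g_i'$ is bounded. In particular $g_i$ has limits at the ends of $I_i$.

\emph{Step 3: continuity at the vertices.} The function $\Phi=g\circ Q$ is in $H^1(E)$, and its gradient $g_i'(U)\nabla U$ is bounded. It therefore has a Lipschitz version on $E$, which equals $g_i(U)$ on $E_i$. Each point $x\in Q^{-1}(O_j)$ lies in the closure of some $E_k$ with $I_k\sim O_j$, so $\Phi(x)$ is the limit of $g_k$ at $O_j$. The continuous function $\Phi$ thus takes finitely many values on the connected set $Q^{-1}(O_j)$, and is constant there. Hence $\Phi$ descends to a continuous function on $\Gamma$, and $g\in\cD$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Main}]
By Proposition \ref{P:Domain}, for every $h\in\cC(\Gamma)$ with $\int h\,d\mu=0$,
\begin{equation}\label{Eq:Dynkin}
\int_0^tP_sh\,ds=Gh-P_tGh.
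\end{equation}
A Feller process on a compact space has an invariant probability measure $\nu$. Integrating \eqref{Eq:Dynkin} against any such $\nu$ gives $\int h\,d\nu=0$ for all these $h$. Hence $\nu=\mu$. In particular $P_t$ is a contraction on $L^2_0(\mu)$.

Let $g\in\cD$ have mean zero and put $h=-\cL^Yg$, which has mean zero by invariance. The function $u=g-Gh$ has mean zero and satisfies $\cL^Yu=0$, so $P_su=u$. By \eqref{Eq:Dynkin} applied to $u$, the function $tu$ stays bounded as $t\to\infty$. So $u=0$, and \eqref{Eq:Coercive} reads
\[
-\langle\cL^Yg,g\rangle_\mu\geq\rho\|g\|^2_\mu.
\]
Applying this to $P_tg$ gives $\frac{d}{dt}\|P_tg\|_\mu^2\leq-2\rho\|P_tg\|_\mu^2$. The domain of a Feller generator is dense in $\cC(\Gamma)$, so $P_t$ has norm at most $e^{-\rho t}$ on $L^2_0(\mu)$.

Both sides of \eqref{Eq:Dynkin} are bounded operators of $h\in L^2_0(\mu)$, so the identity extends to that space. Letting $t\to\infty$ gives $G=\int_0^\infty P_t\,dt$. Since $\langle\widehat f,P_t\widehat f\rangle_\mu=\mathbb{E}_\mu[\widehat f(Y_0)\widehat f(Y_t)]$ and $\|\widehat f\|_\mu\le\|f\|_\pi$, the theorem follows from \eqref{Eq:LimitVariance}.
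\end{proof}

\section{Two consequences}\label{S:Consequences}

First, \eqref{Eq:LimitProblem} says that $\Phi$ is the $\cE$-orthogonal projection of $(-\cL_0)^{-1}f$ onto the first integrals of mean zero. For $\kappa=0$, the expression $2\cE(\Phi,\Phi)$ is the projection formula for the limiting variance found in \cite{DLP,HNW}. The identity
\[
\Phi=\Big(\int_0^\infty P_t\widehat f\,dt\Big)\circ Q
\]
therefore supplies the link between that formula and the diffusion on the graph that was asked for in \cite[Remark 2.4]{RS2}.

Second, in our compact setting the regularity of the limiting form, which the approach of \cite{BR} needs as an input, follows from Proposition \ref{P:Domain}. Suppose that $v\in V$ is $\cE$-orthogonal to $(Gh)\circ Q$ for every continuous $h$ of mean zero. Then $\langle h\circ Q,v\rangle_\pi=0$ for all these $h$ by \eqref{Eq:LimitProblem}, so $v$ is constant by Lemma \ref{L:FirstIntegrals}. Hence the elements of $V$ that come from continuous functions on $\Gamma$ are dense in $V$. They are also dense in $\cC(\Gamma)$, since they include the test functions of \eqref{Eq:WeakGraph}.

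\end{document}
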